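\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ord}{{\mathcal O}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Landau--Zener formula for several avoided crossings in the non-adiabatic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Watanabe and Zerzeri gave an expansion of the transition probability through finitely many avoided crossings when the interaction $\e$ and the adiabatic parameter $h$ satisfy $\e^2\ll h$. We give an elementary proof, in which one explicit rotation reduces the problem to first order perturbation theory and a Fresnel integral. It covers the whole regime, needs no analyticity and yields a smaller remainder. It also shows that the interference phase in the original statement needs two corrections: a sign, and a term of order $\frac{\e^2}{h}\log\frac1h$.
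\end{abstract}

\section{Introduction and result}

Consider the two-level Schr\"odinger equation
\begin{equation}\label{eq}
ih\frac{d}{dt}\psi(t)=H(t;\e)\psi(t),\qquad
H(t;\e)=\begin{pmatrix}V(t)&\e\\ \e&-V(t)\end{pmatrix},\qquad t\in\R,
\end{equation}
where $V$ is real and $\e,h>0$. At each zero of $V$ the energy levels $\pm\sqrt{V^2+\e^2}$ come within $2\e$ of each other and form an \emph{avoided crossing}. One asks for the probability $P(\e,h)$ that a state lying on one level at $t=-\infty$ is found on the other at $t=+\infty$. Throughout, we write
$$
\mu:=\frac{\e^2}{h}.
$$

For $V(t)=vt$, $v>0$, Landau and Zener \cite{La,Ze} found $P=e^{-\pi\mu/v}$. Rigorous versions for more general Hamiltonians are due to Hagedorn \cite{Ha}, Joye \cite{Jo} and Colin de Verdi\`ere, Lombardi and Pollet \cite{CLP}. Watanabe and Zerzeri \cite{WZ} treated several crossings in the \emph{non-adiabatic} regime $h,\mu\to0$. They match exact WKB solutions with the solutions of a microlocal branching model, and then multiply the resulting transfer matrices.

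The closest elementary approach is that of Higuchi \cite{Hi} and Higuchi and Watanabe \cite{HW}, designed for tangential crossings. They construct local bases of solutions as series of iterated oscillatory integrals, derive connection formulas, and again multiply transfer matrices. For transversal crossings their argument requires $\mu\log\frac1h$ to be small (see the remark following \cite[Theorem 1]{HW}), so it covers only a part of the regime.

The purpose of this paper is to prove the main theorem of \cite{WZ} in the whole regime without local bases, series or transfer matrices. For two or more crossings that theorem is not correct as printed. We prove it with the corrected phase (Theorem \ref{main}) and show that the corrections are forced (Proposition \ref{forced}).

\medskip
We make the following assumptions.
\begin{itemize}
\item[(H1)] $V\in C^\infty(\R;\R)$ and $V'\in L^1(\R)$.
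\item[(H2)] The limits $E_r=V(+\infty)$ and $E_l=V(-\infty)$ are non-zero, $V-E_r\in L^1(\R_+)$ and $V-E_l\in L^1(\R_-)$.
\item[(H3)] $V$ has $n\geq1$ zeros $t_1>\dots>t_n$, all simple.
\end{itemize}
Conditions (H1) and (H2) are those of \cite{HW}. They follow, by Cauchy's inequality, from the assumptions of \cite{WZ}, where $V$ is analytic in a sectorial neighborhood of $\R$ and tends there to its limits at a rate $\Ord(|t|^{-\delta})$, $\delta>1$.

\begin{definition}
The transition probability is $P(\e,h):=|s_{21}|^2$, where $(s_{jk})$ is the scattering matrix \eqref{S}.
\end{definition}

Put $v_k:=|V'(t_k)|$. Exchanging the components of $\psi$ turns $V$ into $-V$ and preserves $P$. Hence, as in \cite{WZ}, we suppose $V'(t_1)>0$, so that $V'(t_k)=(-1)^{k-1}v_k$.

\begin{theorem}[Non-adiabatic regime]\label{main}
Under {\rm (H1)--(H3)} there is $h_0>0$ such that, uniformly for $h\in(0,h_0]$ and $\mu\in(0,1]$,
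\begin{equation}\label{expansion}
P(\e,h)=\begin{cases}
1-\pi C_n(h,\kappa)\,\mu+\Ord(\sqrt h\,\mu)+\Ord(\mu^2)&\text{if $n$ is odd},\\[4pt]
\phantom{1-{}}\pi C_n(h,\kappa)\,\mu+\Ord(\sqrt h\,\mu)+\Ord(\mu^2)&\text{if $n$ is even}.
\end{cases}
\end{equation}
Here $\kappa=\mu\log\frac1h$ and
\begin{gather}
C_n(h,\kappa)=\sum_{k=1}^n\frac1{v_k}+2\sum_{j<k}\frac{\cos\Theta_{jk}}{\sqrt{v_jv_k}},\label{Cn}\\
\Theta_{jk}=\frac2h\int_{t_k}^{t_j}V(t)\,dt-\frac{(-1)^j-(-1)^k}{2}\,\frac\pi2
+\left(\frac{(-1)^j}{v_j}-\frac{(-1)^k}{v_k}\right)\frac\kappa2 .\label{Thetajk}
\end{gather}
\end{theorem}

\begin{remark}\leavevmode
\begin{description}
\item[(A) Comparison with the original statement:]
In \cite[Theorem 1.2]{WZ} the range is $h\le h_0$, $\mu\le\mu_0$, and the remainder is $\Ord(\sqrt h\,\mu)+\Ord(\mu^{3/2})$. The second term of \eqref{Thetajk} has the opposite sign there, and the third is absent. Our sign agrees with the formula of \cite[Theorem 1]{HW} evaluated for simple zeros. The third term is lost in \cite[Subsection 3.2]{WZ}, where $\int_{t_{j+1}}^{t_j}(\sqrt{V^2+\e^2}-|V|)\,dt$ is treated as $\Ord(\e^2)$, although its order is $\e^2\log\frac1\e$. Logarithmic phases of this kind are known: they are implicit in the St\"uckelberg phase \cite{SAN} and in the local scattering matrix of \cite{CdV}.

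\item[(B) A prefactor independent of $\e$:]
Replacing $C_n(h,\kappa)$ by $C_n(h,0)$ in \eqref{expansion} changes nothing if $n=1$, and costs $\Ord(\mu^2\log\frac1h)$ otherwise. So the original statement holds as printed for $n=1$. For $n\geq2$ it holds, with the corrected sign, in every region where $\mu\log^2\frac1h$ is bounded. An example is $\e\le h^{\frac12+\eta}$ with $\eta>0$ fixed.

\item[(C) Bohr--Sommerfeld rule:]
If $n=2$ and $v_1=v_2$, the prefactor vanishes exactly when
$$
\int_{t_2}^{t_1}|V(t)|\,dt+\frac{\e^2}{2v_1}\log\frac1h=\Bigl(N-\frac14\Bigr)\pi h,\qquad N\in\Z .
$$
\end{description}
\end{remark}

\begin{proposition}[Necessity of the corrections]\label{forced}
Let $V$ satisfy {\rm (H1)--(H3)}, and allow the remainder $\Ord(\sqrt h\,\mu)+\Ord(\mu^{3/2})$ in \eqref{expansion}.
\begin{itemize}
\item[\rm(i)] If $n\geq2$, no prefactor $C(h)$ independent of $\e$ makes the expansion valid uniformly on a set $0<h\le h_0$, $0<\mu\le\mu_0$.
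\item[\rm(ii)] If $n=2$, the expansion with the prefactor of {\rm\cite{WZ}} fails already for $\e=h$.
\end{itemize}
\end{proposition}

\noindent
{\it Outline of the proof of Theorem \ref{main}.}
In the standard basis of $\C^2$ the coupling between the two components is $\e/h$, which is not integrable in $t$. In the eigenbasis of $H$ it is integrable but not small, since this basis turns by almost $\pi/2$ at each crossing. We use the eigenbasis where $|V|\geq\sqrt h$ and, by truncating $1/V$, keep the basis close to the standard one elsewhere. The coupling $q$ then has $L^1$ norm $\Ord(\sqrt\mu)$ on the whole line. Hence the amplitude is $\int_\R q+\Ord(\mu^{3/2})$, by the triangle inequality alone. Near each crossing, $q$ is a Fresnel integrand plus an exact derivative, up to a constant phase and a small error.

The first order computation of the amplitude at a crossing goes back to Landau \cite{La}. Cutting off a small denominator is a familiar device in adiabatic theorems without a gap \cite{BF,AE}. What we add is to put the cut-off into an exact unitary change of basis, so that the logarithm appears in a real phase and not in the error.

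\smallskip
Section \ref{pre} contains the reduction to $\int_\R q$, and Section \ref{proofmain} evaluates this integral. Proposition \ref{forced} is proved in Section \ref{proofforced}. Appendix \ref{app} recalls the stationary phase formula that we use.

\section{Preliminaries}\label{pre}

\subsection{\sl Scattering matrix}

For $\star\in\{r,l\}$ let $\omega_\star=\sqrt{E_\star^2+\e^2}$, and let $u_\pm^\star$ be a unit eigenvector of $\bigl(\begin{smallmatrix}E_\star&\e\\ \e&-E_\star\end{smallmatrix}\bigr)$ for the eigenvalue $\mp\omega_\star$. The \emph{Jost solutions} of \eqref{eq} are defined by
$$
J_\pm^\star(t)-e^{\pm i\omega_\star t/h}u_\pm^\star\longrightarrow0,
$$
as $t\to+\infty$ for $\star=r$ and as $t\to-\infty$ for $\star=l$. Their existence will be seen in the proof of Lemma \ref{born}. Since the evolution is unitary, they are unique and each pair $(J_+^\star,J_-^\star)$ is orthonormal. The \emph{scattering matrix} is the unitary matrix $S=(s_{jk})$ such that
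\begin{equation}\label{S}
(J_+^l\ \ J_-^l)=(J_+^r\ \ J_-^r)\,S .
\end{equation}
This is the definition of \cite{WZ}, up to the phases of the $u_\pm^\star$, which do not affect $|s_{jk}|$.

\subsection{\sl Reduction by a truncated rotation}

By (H2) and (H3) we can fix $d\in(0,1)$ so small that $\{|V|\le d\}$ is the disjoint union of compact intervals $I_1,\dots,I_n$, with $t_k\in I_k$ and $|V'|\geq v_k/2$ on $I_k$. From now on $h\le h_0:=d^2/2$ and $\mu\le1$. All implied constants depend only on $V$. Define
$$
\rho:=\max\Bigl\{1,\frac{|V|}{\sqrt h}\Bigr\},\qquad
g:=\frac{V}{h\rho^2}=\begin{cases}V/h&\text{where }|V|\le\sqrt h,\\ 1/V&\text{where }|V|\geq\sqrt h.\end{cases}
$$
These functions are continuous, and smooth except at the $2n$ points where $|V|=\sqrt h$. Formulas involving derivatives are meant away from these points. We have
\begin{equation}\label{g}
|\e g|\le\sqrt\mu,\qquad |g'|=\frac{|V'|}{h\rho^2},\qquad 0\le1-Vg\le\frac1{\rho^2},
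\end{equation}
and the substitution $x=V(t)/\sqrt h$ gives
\begin{equation}\label{rho}
\int_{I_k}\rho^{-3/2}\,dt\le\frac{2\sqrt h}{v_k}\int_\R\max\{1,|x|\}^{-3/2}\,dx=\Ord(\sqrt h).
\end{equation}

Put
$$
\theta:=\frac12\arctan(\e g),\qquad
R:=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad
c:=\cos2\theta=\frac1{\sqrt{1+\e^2g^2}} .
$$
Then $c=1+\Ord(\mu)$, $\theta'=\frac\e2c^2g'$, and
$$
R^{-1}R'=\begin{pmatrix}0&-\theta'\\ \theta'&0\end{pmatrix},\qquad
R^{-1}HR=\begin{pmatrix}\lambda&w\\ w&-\lambda\end{pmatrix},
$$
where
$$
\lambda=V\cos2\theta+\e\sin2\theta=c\,(V+\e^2g),\qquad
w=\e\cos2\theta-V\sin2\theta=\e c\,(1-Vg).
$$
In particular,
\begin{equation}\label{outer}
w=0\quad\text{and}\quad\lambda=V\sqrt{1+\e^2/V^2}\qquad\text{where }|V|\geq\sqrt h .
\end{equation}

Let $\varphi$ be a real primitive of $2\lambda/h$. The unitary substitution
$$
\psi=R\begin{pmatrix}e^{-i\varphi/2}\,a\\ e^{i\varphi/2}\,b\end{pmatrix}
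$$
turns \eqref{eq} into
\begin{equation}\label{ab}
a'=q\,b,\qquad b'=-\overline q\,a,
\end{equation}
with
\begin{equation}\label{q}
q=\Bigl(\theta'-\frac ihw\Bigr)e^{i\varphi}
=\Bigl(\frac\e2\,c^2g'-\frac{i\e}{h}\,c\,(1-Vg)\Bigr)e^{i\varphi}.
\end{equation}
Outside the intervals $I_k$ we have $|q|\le\e|V'|/(2d^2)$. On them, $q=\Ord(\e h^{-1}\rho^{-2})$ by \eqref{g}. Since $\e=\sqrt{\mu h}$, it follows from (H1) and \eqref{rho} that
\begin{equation}\label{L1}
\int_{\R\setminus\bigcup_kI_k}|q|\,dt=\Ord(\e),\qquad \|q\|_{L^1(\R)}=\Ord(\sqrt\mu).
\end{equation}

\subsection{\sl First order approximation}

Set $Q:=P$ if $n$ is even and $Q:=1-P$ if $n$ is odd.

\begin{lemma}\label{born}
We have $\displaystyle\sqrt Q=\Bigl|\int_\R q\,dt\Bigr|+\Ord(\mu^{3/2})$.
\end{lemma}

\begin{proof}
Along a solution of \eqref{ab}, $|a|^2+|b|^2$ is constant. As $q\in L^1$, the solution has limits at $\pm\infty$. The map from solutions to their limit at either end is linear and preserves the norm, so it is a bijection onto $\C^2$. Let $(a,b)$ be the solution with limit $(0,1)$ at $-\infty$. From $|b|\le1$ and \eqref{ab} we get in turn
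$$
|a|\le\|q\|_{L^1},\qquad |b-1|\le\|q\|_{L^1}^2,\qquad
\Bigl|a(+\infty)-\int_\R q\,dt\Bigr|\le\|q\|_{L^1}^3 .
$$
By \eqref{L1}, it remains to check that $|a(+\infty)|^2=Q$.

By \eqref{outer}, the columns of $R(\pm\infty)$ are eigenvectors of $H(\pm\infty;\e)$ for $\lambda(\pm\infty)$ and $-\lambda(\pm\infty)$. By (H2), $\varphi(t)-2\lambda(\pm\infty)t/h$ converges as $t\to\pm\infty$. Hence the solutions of \eqref{ab} with limits $(1,0)$ and $(0,1)$ at one end give the Jost solutions at that end, up to constants of modulus one. As $\lambda(+\infty)=\omega_r$, the limit $(1,0)$ at $+\infty$ corresponds to $J_-^r$. As $\lambda(-\infty)=(-1)^n\omega_l$, the limit $(0,1)$ at $-\infty$ corresponds to $J_+^l$ for even $n$ and to $J_-^l$ for odd $n$. Thus $|a(+\infty)|^2$ equals $|s_{21}|^2=P$ in the first case and $|s_{22}|^2=1-P$ in the second.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

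We first compare $\varphi$ with the uncoupled phase
$$
\Phi(t):=\frac2h\int_{t_1}^tV(s)\,ds,
$$
and then integrate $q$ over each $I_k$. We choose the primitive $\varphi$ so that $\beta:=\varphi-\Phi$ vanishes at the right endpoint of $I_1$.

\subsection{\sl The phase near a crossing point}

\begin{lemma}\label{phase}
On $I_k$ we have $\beta=\beta_k+\Ord(\mu\sqrt\rho)$, where $\beta_k:=\dfrac{\mu\log h}{2V'(t_k)}$.
\end{lemma}

\begin{proof}
We have $\beta'=2(\lambda-V)/h$. Where $|V|>\sqrt h$, we expand the square root in \eqref{outer}, in which $\e^2/V^2=\mu\rho^{-2}\le1$, and find
$$
|\beta'|\le\frac\mu{|V|},\qquad
\beta'=\frac\mu V+\Ord(\mu h^{-1/2}\rho^{-3}),\qquad
\frac{\rho'}\rho=\frac{V'}V .
$$
Where $|V|<\sqrt h$, we have $\rho=1$ and $\lambda=c(1+\mu)V$, so that $\beta'=\Ord(\mu h^{-1/2})$. Since $V'=V'(t_k)+\Ord(|V|)$ on $I_k$, both cases give
\begin{equation}\label{betaprime}
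\Bigl(\beta-\frac{\mu\log\rho}{V'(t_k)}\Bigr)'=\Ord\bigl(\mu+\mu h^{-1/2}\rho^{-3}\bigr)\qquad\text{on }I_k .
\end{equation}
By \eqref{rho}, the right-hand side is $\Ord(\mu)$ in $L^1(I_k)$.

At both endpoints of $I_k$, $\rho$ takes the same value $d/\sqrt h$. So $\beta$ changes by $\Ord(\mu)$ from one endpoint to the other. It also changes by $\Ord(\mu)$ between two consecutive intervals, where $|\beta'|\le\mu/d$. Hence $\beta=\Ord(\mu)$ at all $2n$ endpoints. Integrating \eqref{betaprime} from an endpoint of $I_k$, we obtain on $I_k$
$$
\beta=\frac{\mu}{V'(t_k)}\log\frac{\rho\sqrt h}{d}+\Ord(\mu)=\beta_k+\Ord\bigl(\mu(1+\log\rho)\bigr).
$$
Finally, $1+\log\rho\le2\sqrt\rho$.
\end{proof}

\subsection{\sl Sum over the crossing points}

Replacing $c$ by $1$ and $\varphi$ by $\Phi$ in \eqref{q} gives the function
$$
q_0:=\Bigl(\frac\e2\,g'-\frac{i\e}h(1-Vg)\Bigr)e^{i\Phi}
=\Bigl(\frac\e2\,g\,e^{i\Phi}\Bigr)'-\frac{i\e}h\,e^{i\Phi}.
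$$
By \eqref{g}, Lemma \ref{phase} and $c=1+\Ord(\mu)$, we have
$$
q-e^{i\beta_k}q_0=\Ord\Bigl(\frac\e h\,\mu\,\rho^{-3/2}\Bigr)\qquad\text{on }I_k .
$$
By \eqref{rho}, this difference has integral $\Ord(\mu^{3/2})$ over $I_k$. The exact derivative in $q_0$ has integral $\Ord(\e)$, because $|g|=1/d$ at the endpoints. With the stationary phase formula \eqref{sp}, we get
\begin{align*}
\int_{I_k}q\,dt&=-\frac{i\e}h\,e^{i\beta_k}\int_{I_k}e^{i\Phi}\,dt+\Ord(\e+\mu^{3/2})\\
&=-i\sqrt{\frac{\pi\mu}{v_k}}\;e^{i\Theta_k}+\Ord(\e+\mu^{3/2}),
\end{align*}
where
$$
\Theta_k:=\Phi(t_k)+(-1)^{k-1}\Bigl(\frac\pi4-\frac{\kappa}{2v_k}\Bigr).
$$
We sum over $k$ and use \eqref{L1}, Lemma \ref{born} and $\e=\sqrt{\mu h}$:
$$
\sqrt Q=\sqrt{\pi\mu}\,\left(\Bigl|\sum_{k=1}^n\frac{e^{i\Theta_k}}{\sqrt{v_k}}\Bigr|+\Ord(\sqrt h+\mu)\right).
$$
Since $\Theta_j-\Theta_k=\Theta_{jk}$, the squared modulus of the sum is $C_n(h,\kappa)$, which is bounded. Squaring gives \eqref{expansion}. \qed

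\section{Proof of Proposition \ref{forced}}\label{proofforced}

(i) Suppose that such a prefactor $C(h)$ exists. By Theorem \ref{main},
$$
C(h)=C_n\bigl(h,\mu\log\tfrac1h\bigr)+\Ord(\sqrt h+\sqrt\mu)
$$
for all small $h$ and $\mu$. Fix $\kappa>0$. Using this relation once with $\mu=\kappa/\log\frac1h$ and once with $\mu\to0$, we find
\begin{equation}\label{contra}
C_n(h,\kappa)-C_n(h,0)\longrightarrow0\qquad\text{as }h\to0 .
\end{equation}
Dirichlet's theorem on simultaneous approximation provides a sequence $h_m\to0$ along which $e^{i\Phi(t_k)}\to1$ for every $k$. Then $C_n(h_m,\kappa)$ tends to
\begin{align*}
F(\kappa):=\sum_{k=1}^n\frac1{v_k}
&+\sum_{\substack{j<k\\ k-j\text{ even}}}\frac2{\sqrt{v_jv_k}}\cos\Bigl[\Bigl(\frac1{v_j}-\frac1{v_k}\Bigr)\frac\kappa2\Bigr]\\
&+\sum_{\substack{j<k\\ k-j\text{ odd}}}\frac2{\sqrt{v_jv_k}}\sin\Bigl[\Bigl(\frac1{v_j}+\frac1{v_k}\Bigr)\frac\kappa2\Bigr].
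\end{align*}
By \eqref{contra}, $F(\kappa)=F(0)$ for every $\kappa>0$. But the last sum is not empty for $n\geq2$, so $F'(0)>0$. This is a contradiction.

\smallskip
(ii) For $\e=h$ we have $\mu=h$ and $\kappa\to0$, so Theorem \ref{main} gives
$$
\frac{P(h,h)}{\pi\mu}=\frac1{v_1}+\frac1{v_2}-\frac2{\sqrt{v_1v_2}}\sin\Bigl[\frac2h\int_{t_2}^{t_1}V(t)\,dt\Bigr]+o(1).
$$
The formula of \cite{WZ} is the same with a plus sign before the sine. Since $\int_{t_2}^{t_1}V\,dt\neq0$, the sine does not tend to $0$ with $h$, and the two formulas are incompatible. \qed

\appendix
\section{\sl Stationary phase}\label{app}

With $\sigma=(-1)^{k-1}$, the classical formula used in Section \ref{proofmain} reads
\begin{equation}\label{sp}
\int_{I_k}e^{i\Phi(t)}\,dt=\sqrt{\frac{\pi h}{v_k}}\;e^{i\Phi(t_k)+i\sigma\pi/4}+\Ord(h).
\end{equation}
To check it, put $y=\sgn(t-t_k)\,\bigl|2\int_{t_k}^tV(s)\,ds\bigr|^{1/2}$. This is a smooth diffeomorphism, independent of $h$, from $I_k$ onto a compact interval $Y$ with $0$ in its interior. We have $\Phi=\Phi(t_k)+\sigma y^2/h$ and $dt/dy=v_k^{-1/2}+y\,m(y)$ with $m$ smooth. One integration by parts shows that
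$$
\int_Yy\,m(y)\,e^{i\sigma y^2/h}\,dy=\Ord(h),\qquad \int_{\R\setminus Y}e^{i\sigma y^2/h}\,dy=\Ord(h).
$$
The Fresnel integral $\int_\R e^{i\sigma y^2/h}\,dy=\sqrt{\pi h}\,e^{i\sigma\pi/4}$ then gives \eqref{sp}.

\end{document}
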